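\documentclass[twoside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{\sc Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\MC}{\mathrm{MC}}

\title{Kaledin classes and the weight operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Emprin's theorem that Kaledin classes characterize
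gauge formality and gauge $n$-formality of algebras over colored operads, with
its original hypotheses on the commutative ground ring. The Kaledin cycle
measures the failure of the bar differential to be an eigenvector for the
commutator with the weight operator. The theorem follows by conjugating this
relation by a single $\infty$-isotopy, which is given by an explicit formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Replacing a differential graded algebra $(A,\varphi)$ by its homology
$(H(A),\varphi_*)$ usually loses homotopical information, and formality is the
assertion that nothing is lost. When homotopy transfer is available, the missing
information is stored in higher operations on the homology,
\[
\varphi_t=\varphi_*+\varphi_t^{(2)}+\varphi_t^{(3)}+\cdots .
\]
These operations depend on choices, so one asks whether a change of coordinates,
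called an $\infty$-isotopy, makes them disappear. One speaks of \emph{gauge
formality} when all of them can be removed, and of \emph{gauge $n$-formality}
when the first $n$ can.

\bigskip
\noindent\textbf{Kaledin classes.}
For associative algebras, Kaledin \cite{Kal07} found one cohomology class that
decides this question. His criterion was developed by Lunts \cite{Lun10} and
carried over to Koszul operads in characteristic zero by Melani and Rubi\'o
\cite{MR19}. The following general form is due to Emprin
\cite[Theorem~2.44]{Emp24}. The purpose of this article is to prove it more
simply.

\bigskip
\noindent\textbf{Theorem \ref{main}.}
\textit{Let $\C$ be a reduced weight-graded dg cooperad over a commutative ring
$R$, colored by a groupoid $\mathbb V$. Let $(A,\varphi)$ be an
$\Omega\C$-algebra with a transferred structure $(H(A),\varphi_t)$.}
\begin{enumerate}
\item \textit{If $n\geqslant1$ and $n!$ is invertible in $R$, then
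$(A,\varphi)$ is gauge $n$-formal if and only if $K^n_{\varphi_t}=0$.}
\item \textit{If $R$ is a $\mathbb Q$-algebra, then $(A,\varphi)$ is gauge
formal if and only if $K_{\varphi_t}=0$.}
\end{enumerate}

\bigskip
\noindent The proofs in \cite{Lun10,MR19,Emp24} remove the higher operations one
weight at a time. After each step, an invariance lemma shows that the class of
the modified structure still vanishes, and the infinitely many steps are
composed at the end. In the generality above, this rests on a calculus of
identities in the convolution algebra, see
\cite[Sections~2.3 and~2.4]{Emp24}.

\bigskip
\noindent\textbf{Formality as an eigenvalue problem.}
Let $Q$ be the differential that $\varphi_t$ defines on the cofree coalgebra
$\C\circ H(A)$, and let $N$ be multiplication by the weight. Over a
$\mathbb Q$-algebra, the higher operations are zero exactly when $[Q,N]=Q$. The
proof consists of two observations.
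\begin{itemize}
\item[$\centerdot$] The Kaledin class is zero exactly when
$[Q,N-\widehat\xi\,]=Q$ for some coderivation $\widehat\xi$ that lowers the
weight.
\item[$\centerdot$] The operators $N-\widehat\xi$ are exactly the conjugates
$F^{-1}NF$ of $N$ by unipotent coalgebra automorphisms $F$.
\end{itemize}
Since $[Q,F^{-1}NF]=Q$ is equivalent to $[FQF^{-1},N]=FQF^{-1}$, the theorem
follows. Both implications are obtained together, and the truncated statement is
the same argument modulo high weights. No intermediate structures, infinite
composites or pre-Lie calculus are needed. The only recursion is a triangular
linear system for $F$, in which the algebra structure does not appear.

\bigskip
\noindent\textbf{Related work.}
The ingredients have precedents. The link between formality, the Kaledin class
and the Euler derivation is due to Manetti \cite{Man15}, see also \cite{MR19}
and \cite[Section~2.6]{Emp26}. The first observation is close to Mladenov's
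description of the Kaledin class as the obstruction to lifting the Euler class
\cite[Proposition~6.13]{Mla26}; he then appeals to \cite{MR19} to reach
formality. The second observation is a version of Poincar\'e's linearization
theorem, and of the bijection between a graded group and its Lie algebra given
by the Dynkin operator \cite{EGP07}. Putting a structure in normal form by
linearizing a compatible Euler-like vector field is a method of Bursztyn, Lima
and Meinrenken \cite{BLM19,Mei21}. Sullivan's use of grading automorphisms
\cite{Sul77} is a multiplicative relative of it, and Seol and Wang \cite{SW26}
use a comparable recursion for Bandiera's criterion of homotopy abelianity.
Finally, our identity \eqref{key} is an operator form of the invariance lemma
\cite[Lemma~2.38]{Emp24}, whose proof already involves the logarithmic
derivative of an isotopy. What we add is that, in the relevant weights, every
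candidate primitive of the Kaledin cycle is such a logarithmic derivative, so
that this one identity is the whole proof.

\bigskip
\noindent\textbf{Outline of the paper.}
Section~\ref{sec1} defines the Kaledin classes and eliminates the formal
parameter from their vanishing. Section~\ref{sec2} recalls the standard
dictionary between algebras and coalgebras, with proofs valid over any ring,
and establishes Theorem~\ref{main} in Section~\ref{sec2.3}.
Section~\ref{sec3}, which is not needed for that theorem, applies the same idea
to abstract dg Lie algebras. No result of \cite{Emp24} is used in the proofs.

\bigskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item[$\centerdot$] The ground ring $R$ is commutative. Degrees are
homological, and signs and commutators follow the Koszul rule.
\item[$\centerdot$] Maps are composed by juxtaposition. The symbol $\circ$ is
the composite product of \cite{LV12}.
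\item[$\centerdot$] The letter $n$ denotes a positive integer or $\infty$. For
$n=\infty$, a congruence modulo $\hbar^n$, $\F^{n+1}$ or $\F^{n+2}$ is an
equality, and a bound such as $k\leqslant n$ is no restriction on the integer
$k$.
\end{itemize}

\section{Kaledin classes without the formal parameter}\label{sec1}

In this section, we translate the vanishing of a Kaledin class into an equation
in the original Lie algebra.

\begin{definition}[Weight-graded dg Lie algebra]
A dg Lie algebra $\g=\prod_{k\geqslant1}\g^{(k)}$ is \emph{weight-graded} if its
operations are computed componentwise, with
$[\g^{(i)},\g^{(j)}]\subset\g^{(i+j)}$ and $d\g^{(k)}\subset\g^{(k+1)}$. We set
$\F^m\coloneqq\prod_{k\geqslant m}\g^{(k)}$. The set $\MC(\g)$ consists of the
elements $\varphi\in\g_{-1}$ such that $d\varphi+\frac12[\varphi,\varphi]=0$,
and for such an element we write $d^\varphi\coloneqq d+[\varphi,-]$.
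\end{definition}

\noindent We have two cases in mind. Either $R$ is a $\mathbb Q$-algebra, or
$R$ is arbitrary and $\g$ is the convolution algebra of Section~\ref{sec2.1},
in which $\frac12[\varphi,\varphi]$ is to be read as $\varphi\star\varphi$. For
$\varphi\in\MC(\g)$, the series
\[
\Phi\coloneqq\varphi^{(1)}+\varphi^{(2)}\hbar+\varphi^{(3)}\hbar^2+\cdots
\]
satisfies the Maurer--Cartan equation in $\g[\![\hbar]\!]$, as one sees weight
by weight. Differentiating this equation gives $d^\Phi(\partial_\hbar\Phi)=0$.

\begin{definition}[Kaledin classes]
The \emph{$n^{\text{th}}$ truncated Kaledin class} of $\varphi$ is
\[
K^n_\varphi\coloneqq[\partial_\hbar\Phi]\in
H_{-1}\big(\g[\![\hbar]\!]/(\hbar^n),\,d^\Phi\big),
\]
and its \emph{Kaledin class} is $K_\varphi\coloneqq K^\infty_\varphi$. We call
\emph{Kaledin cycle} the value of $\partial_\hbar\Phi$ at $\hbar=1$, namely
\[
\kappa_\varphi\coloneqq\sum_{k\geqslant2}(k-1)\,\varphi^{(k)}\in\g_{-1}.
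\]
\end{definition}

\begin{lemma}\label{hbar}
We have $K^n_\varphi=0$ if and only if
$\kappa_\varphi-d^\varphi\xi\in\F^{n+2}$ for some $\xi\in\g_0$.
\end{lemma}

\begin{proof}
A series $\sum_{j\geqslant1}\lambda_j\hbar^{j-1}$ with $\lambda_j\in\g_0$ is a
primitive of $\partial_\hbar\Phi$ modulo $\hbar^n$ if and only if
\[
k\,\varphi^{(k+1)}=d\lambda_k+\sum_{i+j=k+1}[\varphi^{(i)},\lambda_j]
\qquad\text{for }1\leqslant k\leqslant n .
\]
Taking the component of weight $k+1$ leaves the left-hand side unchanged and
replaces each $\lambda_j$ by $\lambda_j^{(j)}$. So if this system has a
solution, it has one with $\lambda_j\in\g^{(j)}$ for all $j$. For such
$\lambda_j$, the system says that $\kappa_\varphi$ and $d^\varphi\xi$ agree in
weights $2,\dots,n+1$, where $\xi=\sum_j\lambda_j$. Both are zero in weight $1$.
\end{proof}

\section{Operadic Kaledin classes and the weight operator}\label{sec2}

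Throughout this section, $R$ is any commutative ring, $\mathbb V$ is a groupoid,
and $\C$ is a reduced weight-graded $\mathbb V$-colored dg cooperad. Thus $\C$
is a comonoid for the product $\circ$, with nothing in arity zero, and
\[
\C=\mathrm I\oplus\C^{(1)}\oplus\C^{(2)}\oplus\cdots .
\]
The decomposition map preserves the total weight, the differential $d_\C$
lowers the weight by one, and the counit is the projection onto
$\mathrm I=\C^{(0)}$. The product $\circ$ is formed with coinvariants for the
symmetric groups, if any, and with coends over $\mathbb V$, see \cite{War22}.
Modules are functors on $\mathbb V$ and maps are natural transformations, so
colors need not appear in the notation.

\subsection{Recollections on cofree coalgebras}\label{sec2.1}

The content of this subsection is classical, see
\cite[Chapters~6 and~10]{LV12} and \cite{Fre09}. We include the verifications
to make clear that they require nothing of $R$ or $\mathbb V$.

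Let $H$ be a graded module and let $X\coloneqq\C\circ H$ be the cofree
$\C$-coalgebra on it, with structure map $\Delta\colon X\to\C\circ X$ and
projection $\pi\colon X\to H$. It is weight-graded by
$X^{(k)}\coloneqq\C^{(k)}\circ H$. We identify
\[
\aaa\coloneqq\Hom_{\mathbb S}(\C,\End_H)=\Hom(X,H)
=\prod_{k\geqslant0}\Hom\big(X^{(k)},H\big).
\]
We write $\id\circ(g;h)$ for the map that applies $h$ to one argument and $g$ to
all the others, summed over the choice of that argument. To $x\in\aaa$ and
$f\in\aaa_0$ we attach the endomorphisms
\[
\widehat x\coloneqq\big(\id\circ(\pi;x)\big)\Delta
\qquad\text{and}\qquad
F\coloneqq(\id\circ f)\Delta
\]
of $X$. The two usual products on $\aaa$ are then $y\star x=y\,\widehat x$ and
$y\circledcirc f=yF$. Since $\Delta$ preserves the weight, $\widehat x$ lowers
the weight by $k$ when $x$ has weight $k$, and $F$ is the sum of
$\id\circ f^{(0)}$ and of terms that lower the weight.

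\begin{definition}[Convolution algebra]
The \emph{convolution algebra} $\g\subset\aaa$ is the part of positive weight,
with bracket $[x,y]=x\star y-(-1)^{|x||y|}y\star x$ and differential
$dx=-(-1)^{|x|}x\,d_\C$. An \emph{$\Omega\C$-algebra structure} on $H$ is an
element of $\MC(\g)$.
\end{definition}

\noindent Let $\delta$ be a coderivation of the cooperad $\C$, annihilated by
the counit. We use the same letter for $\delta\circ\id_H\colon X\to X$, so that
$\pi\delta=0$. A \emph{$\delta$-coderivation} is a map $D\colon X\to X$ of
degree $|\delta|$ such that
\begin{equation}\label{coder}
\Delta D=\big(\delta\circ\id+\id\circ(\id;D)\big)\Delta .
\end{equation}
For $\delta=0$, taken in any degree, we simply say \emph{coderivation}. The only
other cases we need are $\delta=d_\C$ and the \emph{weight operator}
$\delta=N$, which is multiplication by $k$ in weight $k$. The latter is a
coderivation of $\C$ because the decomposition map preserves the weight.

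\begin{lemma}\label{dictionary}
\leavevmode
\begin{enumerate}
\item The coalgebra endomorphisms of $X$ are the maps $F$ attached to the
elements $f\in\aaa_0$, and $\pi F=f$.
\item The $\delta$-coderivations are the maps $\delta+\widehat x$ with
$x\in\aaa_{|\delta|}$, and $\pi(\delta+\widehat x)=x$.
\item If $D$ is a $\delta$-coderivation, then so is $FDF^{-1}$ for any coalgebra
automorphism $F$. Moreover $[D,\widehat x]$ is a coderivation, and so is $D^2$
when $\delta=d_\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) is the universal property of a cofree coalgebra. In Point (2),
$\delta$ itself is a $\delta$-coderivation, so we may assume that $\delta=0$.
Adjoin a scalar $\varepsilon$ of degree $-|D|$ with $\varepsilon^2=0$. Then $D$
is a coderivation if and only if $\id+\varepsilon D$ is a coalgebra
endomorphism. By (1), this means that
$\id+\varepsilon D=(\id\circ(\pi+\varepsilon x))\Delta
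=\id+\varepsilon\widehat x$ for some $x$, which is then $\pi D$.

For Point (3), conjugating \eqref{coder} and using
$\Delta F=(\id\circ F)\Delta$ gives the first claim. For the other two, apply
\eqref{coder} twice. The terms in which two operators act at different places
cancel by the sign rule, and $d_\C^2=0$.
\end{proof}

\noindent For $\varphi\in\g_{-1}$, we set
$Q_\varphi\coloneqq d_\C+\widehat\varphi$. By Lemma~\ref{dictionary}, the maps
$Q_\varphi^2$ and $[Q_\varphi,\widehat x]$ are coderivations. Their projections
are $d\varphi+\varphi\star\varphi$ and $dx+[\varphi,x]$. Hence
\begin{equation}\label{standard}
\varphi\in\MC(\g)\iff Q_\varphi^2=0,
\qquad\text{and}\qquad
[Q_\varphi,\widehat x]=\widehat{d^\varphi x}.
\end{equation}

\subsection{Gauge formality}\label{sec2.2}

For a chain complex $A$, the same definitions apply once the differential of $A$
is included in $d$ and in $Q_\varphi$. An \emph{$\infty$-morphism}
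$(A,\varphi)\rightsquigarrow(B,\psi)$ is a coalgebra morphism
$F\colon\C\circ A\to\C\circ B$ such that $E\coloneqq FQ_\varphi-Q_\psi F$ is
zero. Equation \eqref{coder} gives $\Delta E=(\id\circ(F;E))\Delta$, whence
$E=(\id\circ(f;\pi E))\Delta$ with $f=\pi F$. So the condition is equivalent to
$\pi E=0$, which is the equation $f\star\varphi-\psi\circledcirc f=df$ used in
\cite{Emp24}. One calls $F$ an \emph{$\infty$-quasi-isomorphism} if
$f^{(0)}\colon A\to B$ is a quasi-isomorphism, and an \emph{$\infty$-isotopy} if
$f^{(0)}$ is the identity.

\begin{definition}[Transferred structure and gauge formality]
Let $(A,\varphi)$ be an $\Omega\C$-algebra, and let $\varphi_*$ be the structure
of weight one induced by $\varphi^{(1)}$ on $H(A)$. A \emph{transferred
structure} is an $\Omega\C$-algebra $(H(A),\varphi_t)$ with
$\varphi_t^{(1)}=\varphi_*$, together with $\infty$-quasi-isomorphisms
\[
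i_\infty\colon(H(A),\varphi_t)\rightsquigarrow(A,\varphi)
\qquad\text{and}\qquad
p_\infty\colon(A,\varphi)\rightsquigarrow(H(A),\varphi_t).
\]
Given such a structure, the algebra $(A,\varphi)$ is
\begin{itemize}
\item[$\centerdot$] \emph{gauge formal} if there is an
$\infty$-quasi-isomorphism $(A,\varphi)\rightsquigarrow(H(A),\varphi_*)$;
\item[$\centerdot$] \emph{gauge $n$-formal} if there is an $\infty$-isotopy
$\varphi_t\rightsquigarrow\psi$ with $\psi^{(k)}=0$ for
$2\leqslant k\leqslant n+1$.
\end{itemize}
\end{definition}

\noindent Let $\U$ be the set of coalgebra endomorphisms $F$ of $X$ with
$f^{(0)}=\id_H$. As $F-\id$ lowers the weight, it is locally nilpotent, and
$\U$ is a group. For $F\in\U$ and $\varphi\in\MC(\g)$, the map
$FQ_\varphi F^{-1}$ is a square-zero $d_\C$-coderivation. It differs from
$Q_\varphi$ by terms that lower the weight by at least two. By
Lemma~\ref{dictionary} and \eqref{standard}, we can therefore define
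$F\cdot\varphi\in\MC(\g)$ by
\[
Q_{F\cdot\varphi}=FQ_\varphi F^{-1},
\]
and we have $(F\cdot\varphi)^{(1)}=\varphi^{(1)}$. An $\infty$-isotopy
$\varphi\rightsquigarrow\psi$ is the same thing as an element $F\in\U$ with
$F\cdot\varphi=\psi$. The following standard reduction, which is also
\cite[Proposition~2.17]{Emp24}, lets us treat the two notions of formality
together.

\begin{lemma}\label{reduction}
An algebra with a transferred structure is gauge formal if and only if it is
gauge $\infty$-formal, that is, if and only if there is an $\infty$-isotopy
$\varphi_t\rightsquigarrow\varphi_*$.
\end{lemma}

\begin{proof}
If $F$ is such an isotopy, then $Fp_\infty$ is an $\infty$-quasi-isomorphism
to $(H(A),\varphi_*)$. Conversely, composing an $\infty$-quasi-isomorphism to
$(H(A),\varphi_*)$ with $i_\infty$ gives an $\infty$-quasi-isomorphism
$G\colon\varphi_t\rightsquigarrow\varphi_*$. Since $H(A)$ has zero differential,
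the weight-preserving part $G_0=\id\circ g^{(0)}$ of $G$ is a coalgebra
automorphism. In $GQ_{\varphi_t}=Q_{\varphi_*}G$, the terms lowering the weight
by exactly one give $G_0Q_{\varphi_*}=Q_{\varphi_*}G_0$. Hence $G_0^{-1}G$ is an
$\infty$-isotopy $\varphi_t\rightsquigarrow\varphi_*$.
\end{proof}

\subsection{Conjugating the weight operator}\label{sec2.3}

\begin{theorem}[{\cite[Theorem~2.44]{Emp24}}]\label{main}
Let $\C$ be a reduced weight-graded dg cooperad over a commutative ring $R$,
colored by a groupoid $\mathbb V$. Let $(A,\varphi)$ be an $\Omega\C$-algebra
with a transferred structure $(H(A),\varphi_t)$.
\begin{enumerate}
\item If $n\geqslant1$ and $n!$ is invertible in $R$, then $(A,\varphi)$ is
gauge $n$-formal if and only if $K^n_{\varphi_t}=0$.
\item If $R$ is a $\mathbb Q$-algebra, then $(A,\varphi)$ is gauge formal if and
only if $K_{\varphi_t}=0$.
\end{enumerate}
\end{theorem}

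\noindent For $F\in\U$, the map $F^{-1}NF$ is an $N$-coderivation, and it
differs from $N$ by terms that lower the weight. By Lemma~\ref{dictionary},
there is a unique $\xi_F\in\g_0$ such that
\[
F^{-1}NF=N-\widehat{\xi_F}.
\]
We call $\xi_F$ the \emph{logarithmic derivative} of $F$. The theorem follows
from two properties of this element.

\begin{lemma}\label{conjugation}
For all $\varphi\in\MC(\g)$ and $F\in\U$, we have
\begin{equation}\label{key}
F^{-1}\,\widehat{\kappa_{F\cdot\varphi}}\,F
=\widehat{\kappa_\varphi}-\widehat{d^\varphi\xi_F}.
\end{equation}
In particular, $\kappa_{F\cdot\varphi}\in\F^{n+2}$ if and only if
$\kappa_\varphi-d^\varphi\xi_F\in\F^{n+2}$.
\end{lemma}

\begin{proof}
An operator $T$ that lowers the weight by exactly $k$ satisfies $[T,N]=kT$.
Applying this to $d_\C$ and to each $\widehat{\varphi^{(k)}}$ gives
$\widehat{\kappa_\varphi}=[Q_\varphi,N]-Q_\varphi$. The same holds for
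$F\cdot\varphi$, so
\[
F^{-1}\,\widehat{\kappa_{F\cdot\varphi}}\,F
=[Q_\varphi,F^{-1}NF]-Q_\varphi
=\widehat{\kappa_\varphi}-[Q_\varphi,\widehat{\xi_F}],
\]
which is \eqref{key} by \eqref{standard}. An element $x$ lies in $\F^m$ if and
only if $\widehat x$ lowers the weight by at least $m$, and conjugation by $F$
preserves this property.
\end{proof}

\begin{lemma}\label{onto}
Suppose that every positive integer $k\leqslant n$ is invertible in $R$. For
each $\xi\in\g_0$, there is $F\in\U$ such that $\xi-\xi_F\in\F^{n+1}$.
\end{lemma}

\begin{proof}
Define $f\in\aaa_0$ by $f^{(0)}=\id_H$, by $f^{(k)}=0$ for $k>n$, and by
\begin{equation}\label{recursion}
f^{(k)}\coloneqq\frac1k\sum_{j=0}^{k-1}f^{(j)}\star\xi^{(k-j)}
\qquad\text{for }1\leqslant k\leqslant n .
\end{equation}
This says that $f\,(N-\widehat\xi\,)\in\F^{n+1}$. Let $F\in\U$ be attached to
$f$. Applying $\pi$ to $F(N-\widehat{\xi_F})=NF$ gives
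$f\,(N-\widehat{\xi_F})=0$. Subtracting, we get
$f\star(\xi-\xi_F)\in\F^{n+1}$. Since $f^{(0)}=\id_H$, the elements $f\star x$
and $x$ have the same component of lowest weight, for any $x$. Hence
$\xi-\xi_F\in\F^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{reduction}, Point (2) is the case $n=\infty$ of Point (1). In both
cases, every positive integer $k\leqslant n$ is invertible in $R$. We take
$H=H(A)$ and write $\varphi$ for $\varphi_t$. Then
\begin{align*}
K^n_\varphi=0
&\iff \kappa_\varphi-d^\varphi\xi\in\F^{n+2}\text{ for some }\xi\in\g_0\\
&\iff \kappa_\varphi-d^\varphi\xi_F\in\F^{n+2}\text{ for some }F\in\U\\
&\iff \kappa_{F\cdot\varphi}\in\F^{n+2}\text{ for some }F\in\U .
\end{align*}
The first equivalence is Lemma~\ref{hbar}. The second follows from
Lemma~\ref{onto}, since $d^\varphi\F^{n+1}\subset\F^{n+2}$. The third is
Lemma~\ref{conjugation}. The last condition reads
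$(k-1)(F\cdot\varphi)^{(k)}=0$ for $2\leqslant k\leqslant n+1$. These factors
$k-1$ are invertible, so it is gauge $n$-formality.
\end{proof}

\begin{remark}[The isotopy in closed form]
Let $\xi$ be any primitive of $\kappa_\varphi$ modulo $\F^{n+2}$. Unwinding
\eqref{recursion}, the $\infty$-isotopy that removes the operations of weights
$2,\dots,n+1$ is given by
\[
f=\id_H+\sum_{r\geqslant1}\ \sum_{\substack{k_1,\dots,k_r\geqslant1\\
k_1+\cdots+k_r\leqslant n}}
\frac{\big(\cdots\big(\xi^{(k_1)}\star\xi^{(k_2)}\big)\star\cdots\big)
\star\xi^{(k_r)}}{k_1(k_1+k_2)\cdots(k_1+\cdots+k_r)} .
\]
Each weight receives finitely many terms, also for $n=\infty$.
\end{remark}

\section{Kaledin classes in the Lie setting}\label{sec3}

In this section, $R$ is a $\mathbb Q$-algebra and $\g$ is any weight-graded dg
Lie algebra. There is no coalgebra to act on, but the weight operator can be
adjoined to $\g$. Recall that $\lambda\in\g_0$ acts on $\varphi\in\MC(\g)$ by
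the gauge action
\[
\lambda\cdot\varphi\coloneqq e^{\ad_\lambda}(\varphi)
-\frac{e^{\ad_\lambda}-\id}{\ad_\lambda}(d\lambda).
\]
We recover the case $\delta=1$ of
\cite[Theorem~1.31\,(1) and Proposition~1.33]{Emp24}, from which the properadic
analogue of Theorem~\ref{main} is deduced in \cite[Section~3]{Emp24}.

\begin{proposition}
Let $\varphi\in\MC(\g)$. We have $K^n_\varphi=0$ if and only if there is
$\lambda\in\g_0$ such that $(\lambda\cdot\varphi)^{(k)}=0$ for
$2\leqslant k\leqslant n+1$.
\end{proposition}

\begin{proof}
Form the semidirect product of $\g$ with the Lie algebra spanned by $D$ in
degree $-1$ and $N$ in degree $0$, with
\[
[D,D]=0,\qquad [D,N]=D,\qquad [D,x]=dx,\qquad [x,N]=kx
\quad\text{for }x\in\g^{(k)}.
\]
Set $Q_\varphi\coloneqq D+\varphi$, so that
$\kappa_\varphi=[Q_\varphi,N]-Q_\varphi$. For $\lambda\in\g_0$, the automorphism
$e^{\ad_\lambda}$ preserves each $\F^m$ and sends $Q_\varphi$ to
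$Q_{\lambda\cdot\varphi}$. Define $\xi_\lambda\in\g_0$ by
$e^{-\ad_\lambda}(N)=N-\xi_\lambda$. Then $\xi_\lambda^{(k)}$ is
$k\lambda^{(k)}$ plus iterated brackets of the $\lambda^{(j)}$ with $j<k$, so
$\lambda\mapsto\xi_\lambda$ is a bijection of $\g_0$. Moreover,
\[
e^{-\ad_\lambda}(\kappa_{\lambda\cdot\varphi})
=[Q_\varphi,N-\xi_\lambda]-Q_\varphi
=\kappa_\varphi-d^\varphi\xi_\lambda .
\]
By Lemma~\ref{hbar}, we have $K^n_\varphi=0$ if and only if
$\kappa_{\lambda\cdot\varphi}\in\F^{n+2}$ for some $\lambda$, which is the
claim.
\end{proof}

\end{document}
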